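\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\title[Convolution estimates for thickened cones]{Sharp bilinear estimates for thickened null cones in $\R^{1+2}$, for all Lebesgue exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to constant factors, the best constant in Young's convolution inequality for three functions supported in dyadic pieces of thickened null cones in $\R^{1+2}$. All Lebesgue exponents are covered, endpoints included, and so are all sizes of the frequencies and modulations. We prove eighteen endpoint estimates and show that every valid estimate follows from them by interpolation. When all three exponents equal $2$ this recovers Selberg's bilinear estimates for the 2d wave equation. As applications we find the sharp form of his estimates in the Fourier-Lebesgue spaces $\widehat L^r$, where transitions occur at $r=3/2$, $2$ and $5/2$, and the exact range of convolution estimates for two transversal cone measures.
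\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the best constant in the inequality
\begin{equation}\label{Main}
  \Lambda(f_0,f_1,f_2) := \iint f_0(-X_1-X_2)f_1(X_1)f_2(X_2)\,dX_1\,dX_2
  \le C\prod_{j=0}^2\norm{f_j}_{L^{p_j}}
\end{equation}
for nonnegative functions $f_j$ supported in prescribed sets $K_j\subset\R^{1+2}$. We write $X=(\tau,\xi)$, call $d(X)=\bigl|\abs\tau-\abs\xi\bigr|$ the \emph{modulation} of $X$, and take the $K_j$ to be pieces of the thickened null cones
$$
  \dot K_{N,L}=\left\{X\colon A^{-1}N\le\abs\xi\le AN,\;\; d(X)\le AL\right\}\qquad(N,L>0).
$$
Here $A$ is any sufficiently large fixed number. Unless stated otherwise, the constants implicit in $\lesssim$, $\ll$, $\sim$ and $O(\cdot)$ depend only on $A$. The exponents are recorded as
$$
  a=(a_0,a_1,a_2)=(1/p_0,1/p_1,1/p_2)\in[0,1]^3 .
$$

Let $K_j=\dot K_{N_j,L_j}$. For $p_0=p_1=p_2=2$, Selberg \cite[Theorem 2.1]{Sel} proved \eqref{Main} with
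\begin{equation}\label{Selberg}
  C\sim\bigl(N^{012}_{\min}L^{kl}_{\min}\bigr)^{1/2}\bigl(N^{kl}_{\min}L^{kl}_{\max}\bigr)^{1/4}\quad(k\ne l),
  \qquad
  C\sim N^{012}_{\min}\bigl(L^{012}_{\min}\bigr)^{1/2},
\end{equation}
where the superscripts list the indices over which a minimum or maximum is taken. (He allows balls $\abs\xi\lesssim N_j$ in place of annuli, which in $L^2$ is equivalent.) These bounds belong to the theory of dyadic $X^{s,b}$ estimates developed by Tao \cite{Tao}, and they underlie the 2d product laws of \cite{DFS}.

Other exponents are needed when nonlinear wave equations are solved in Fourier-Lebesgue spaces, which are built on the norm $\norm u_{\widehat L^r}=\norm{\widehat u}_{L^{r'}}$; see \cite{Gru,GN,GT,Pec}. The closest earlier work is that of Grigoryan and Tanguay \cite[Proposition 3.1]{GT}. They give upper bounds extending \eqref{Selberg} to the segment $p_0=r$, $p_1=p_2=r'$, $1<r\le2$, with no condition on the output modulation.

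We solve the problem for every $a\in[0,1]^3$. The arguments of \cite{Sel,GT} rest on the volume of the intersection of two thickened cones. For general exponents this information is not enough, since the curvature of the cone has an $L^p$ improving effect. Two instances are classical: the $L^{3/2}\to L^3$ and $L^2\to L^6$ bounds for circular means and for convolution with a cone measure \cite{Lit,Str,Obe}. We prove versions of both that are sharp at all scales, together with a bilinear $L^4\times L^2\to L^4$ estimate which we have not found in the literature. We then show that nothing is missing: interpolating these with the volume bounds always gives the best constant.

Our upper bounds come from integrating over several points of a fibre and using B\'ezout's theorem. This scheme is borrowed from the theory of Radon-like operators, see \cite{Chr,Gre}, as is the idea of matching the resulting inequalities with a multiparameter family of test sets \cite{TW}. We use two lemmas, both proved in section \ref{Lemmas}. The second is a form of the logarithmic Hardy-Littlewood-Sobolev inequality \cite{CL,Bec}, and it is what gives strong type bounds at the endpoints.

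\begin{lemma}\label{Three}
Let each of $\psi_1,\psi_2,\psi_3$ be an affine function on $\R^{1+2}$ or a function of the form $\tau-\tau'\pm\abs{\xi-\xi'}$. Then for all $\delta_1,\delta_2,\delta_3>0$,
$$
  \int_{\{\abs{\psi_m}\le\delta_m,\ m=1,2,3\}}\abs{\det(\nabla\psi_1,\nabla\psi_2,\nabla\psi_3)}\,dX\le64\,\delta_1\delta_2\delta_3 .
$$
\end{lemma}

\begin{lemma}\label{LogHLS}
Let $F\subset\R^{1+2}$ and $e\colon F\to\mathbb S^1$ be measurable, with $\abs{e^{-1}(I)}\le D\abs I$ for all Borel sets $I\subset\mathbb S^1$. Let $g\ge0$ be a simple function on $F$ with $G=\int_Fg>0$. If $x,x'$ are independent random points with density $g/G$, then
$$
  \exp\E\bigl[\log g(x)+\log\abs{e(x)-e(x')}\bigr]\gtrsim G/D .
$$
\end{lemma}

Some notation is needed for what follows. An \emph{interaction} is a triple of points $X_j=(\tau_j,\xi_j)\in K_j$ with sum zero. Given signs $\pm_1,\pm_2$, we put, for $k=1,2$,
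$$
  \Phi_k(\xi)=\pm_k\abs\xi,\qquad\sigma_k=\tau_k-\Phi_k(\xi_k),\qquad e_k=\nabla\Phi_k(\xi_k)\in\mathbb S^1,
$$
and denote by $\theta_{12}$ the angle between $e_1$ and $e_2$. If $\pm_k$ is the sign of $\tau_k$, then $\abs{\sigma_k}=d(X_k)$. Let $H=\bigl|\abs{\Phi_1(\xi_1)+\Phi_2(\xi_2)}-\abs{\xi_0}\bigr|$. Since $(\Phi_1+\Phi_2)^2-\abs{\xi_0}^2=2\Phi_1\Phi_2(1-\cos\theta_{12})$, we have the standard relations (cf.\ \cite[Lemma 2.2]{Sel})
\begin{equation}\label{Resonance}
  \abs{d(X_0)-H}\le\abs{\sigma_1}+\abs{\sigma_2},\qquad
  H(\abs{\xi_0}+H)\sim\abs{\xi_1}\abs{\xi_2}\theta_{12}^2 .
\end{equation}

\section{Main results}

By symmetry we assume throughout that $L_1\le L_2\le L_0$. As is usual in $X^{s,b}$ theory, we first cut the thickest cone into dyadic layers, so that
\begin{equation}\label{Blocks}
  K_k=\dot K_{N_k,L_k}\quad(k=1,2),\qquad
  K_0=\bigl\{X\in\dot K_{N_0,L_0}\colon L_2+d(X)\ge L_0/A\bigr\}.
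\end{equation}
For $L_0=L_2$ the set $K_0$ is all of $\dot K_{N_0,L_0}$.

If there is an interaction, then the two largest $N_j$ are comparable, and $L_0\sim L_2+H$. By the triangle inequality $H\lesssim\min N_j$, except when $N_0\ll N_1$ and $\pm_1=\pm_2$, in which case $H\sim N_1$. After changing the parameters by bounded factors and enlarging $A$, we may therefore assume that $(N_0,N_1,N_2)$ is a permutation of $(N,M,M)$ with $N\le M$, and that one of the following holds:
$$
  \text{(I)}\quad L_0\le\max(N,L_2);\qquad\qquad
  \text{(II)}\quad N_0=N,\quad L_0=M>\max(N,L_2).
$$
From now on $(j,k,l)$ denotes a permutation of $(0,1,2)$. Define
$$
  n_j=\min(N_k,N_l)=\frac{NM}{N_j},\qquad
  \beta=\min\Bigl(1,\frac{L_0}N\Bigr)^{1/2},\qquad
  \gamma=\begin{cases}N\beta/n_0&\text{in case (I)},\\1&\text{in case (II)}.\end{cases}
$$
When $k\in\{1,2\}$ we write $i=3-k$, so that $\{j,l\}=\{0,i\}$, and we set
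$$
  T_0=n_i,\qquad T_i=\min\bigl(n_0,L_i/\gamma^2\bigr).
$$
These two lengths depend on $k$. The following relations will be used often:
\begin{equation}\label{Relations}
  \gamma\le\beta,\qquad N\beta\le n_0\gamma,\qquad n_i\beta\le N_k\gamma,\qquad L_0=\max(L_2,n_0\beta\gamma).
\end{equation}

The table below lists eighteen points $v\in[0,1]^3$, each with a constant $C_v$. All permutations $(j,k,l)$ are allowed, except that $k\ne0$ in the last three rows.
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|l}
 & (v_j,v_k,v_l) & C_v\\ \hline
\text{(E1)} & (0,1,1) & 1\\
\text{(E2)} & (0,0,0) & V:=L_1L_2N^2M^2\beta\\
\text{(E3)} & (1,0,0) & \alpha_j:=L_1L_2n_j^2\beta/L_j\\
\text{(E4)} & (\frac12,\frac12,\frac12) & (NL_1L_2/\gamma)^{1/2}\\
\text{(E5)} & (\frac23,0,\frac23) & L_k(N_kT_jT_l)^{1/3}\\
\text{(E6)} & (\frac56,0,\frac12) & L_k(N_kT_l)^{1/2}\\
\text{(E7)} & (\frac34,\frac14,\frac12) & (L_k^3N_kT_l^2)^{1/4}
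\end{array}
$$
The convex hull of these points is $\{a\in[0,1]^3\colon\sum a_j\le2\}$. On this set let
$$
  \CC(a)=\min\Bigl\{\prod_vC_v^{t_v}\colon t_v\ge0,\;\sum_vt_v=1,\;\sum_vt_vv=a\Bigr\}.
$$

\begin{theorem}\label{Thm1}
Let $C(a)$ be the best constant in \eqref{Main} for the sets \eqref{Blocks}. If $a_0+a_1+a_2\le2$, then
$$
  C(a)\sim\CC(a),
$$
uniformly in $a$, the $N_j$ and the $L_j$. Otherwise $C(a)=\infty$.
\end{theorem}

The last assertion follows by testing on three small balls. By multilinear interpolation, the upper bound reduces to $C(v)\lesssim C_v$, which is proved in section \ref{Upper}. The lower bound is proved in section \ref{Lower}.

\subsection{Undivided cones}

We return to $K_0=\dot K_{N_0,L_0}$, now with arbitrary $L_0\ge L_2$, and denote the best constant in \eqref{Main} by $C^*(a)$. Let $L^+=\min(L_0,\max(N,L_2))$. Write $\CC(a;L)$ for $\CC(a)$ with $L_0$ replaced by $L$, and put $\CC^*(a)=\max_{L_2\le L\le L^+}\CC(a;L)$.

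\begin{theorem}\label{Thm2}
If $a_0+a_1+a_2\le2$, then
$$
  \CC^*(a)\lesssim C^*(a)\lesssim\bigl(1+\log(L^+/L_2)\bigr)^{1-a_0}\,\CC^*(a).
$$
For $a$ outside a fixed finite union of planes we have $C^*(a)\sim\CC^*(a)$, with constants depending on $a$. For $a_0=1/2$ and $a_1+a_2\le1/2$, the power of the logarithm cannot be lowered.
\end{theorem}

We do not determine the exact power of the logarithm at the other points of the exceptional planes.

\subsection{Fourier-Lebesgue estimates}

Let $\mathbf P_j$ be the Fourier multiplier whose symbol is the characteristic function of $\dot K_{N_j,L_j}$. The estimate
\begin{equation}\label{FL}
  \norm{\mathbf P_j(\mathbf P_ku\cdot\mathbf P_lu')}_{\widehat L^r}\le C\norm u_{\widehat L^r}\norm{u'}_{\widehat L^r}
\end{equation}
is dual to \eqref{Main} with $a_j=1/r$ and $a_k=a_l=1/r'$. We may assume $L_k\le L_l$. Put
$$
  w_*=\min\bigl(N,(NL_0)^{1/2},(n_0L_2)^{1/2}\bigr),
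$$
and define $B_r$ for $1\le r\le\infty$ by
\begin{gather*}
  B_1=L_kn_j^2\min(1,L_l/N)^{1/2},\qquad
  B_{3/2}=\bigl[L_1L_kn_j^2\min(w_*^2,NL_l)\bigr]^{1/3},\\
  B_2=(NL_1w_*)^{1/2},\qquad
  B_{5/2}=\min\bigl(B_2^4,\,N^2N_jL_j^3\bigr)^{1/5},\qquad B_\infty=1,
\end{gather*}
with $\log B_r$ affine in $1/r$ between consecutive values in this list.

\begin{theorem}\label{Thm3}
For $1\le r\le\infty$, $r\ne3/2$, the best constant in \eqref{FL} is comparable to $B_r$, with constants depending on $r$. For $r=3/2$ this holds up to the logarithm in Theorem \ref{Thm2}.
\end{theorem}

The number $B_2$ is the least of the constants in \eqref{Selberg}, so the case $r=2$ is Selberg's theorem together with its optimality.

To compare with \cite{GT}, take $j=0$, $L_0\ge N$ and $L_2\le N^2/n_0$. Then for $1\le r\le2$,
$$
  B_r=N^{1/r'}n_0^{3/(2r)-1/r'}L_1^{1/r}L_2^{1/(2r)}\cdot\max\bigl(1,(n_0/N)^{3/(2r)-1}\bigr).
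$$
Without the last factor this is the second bound stated in \cite[Proposition 3.1]{GT}. That bound is therefore optimal in this regime for $3/2<r\le2$, but for $r<3/2$ and low output frequency it needs the extra factor. Its failure there can also be seen directly, by taking $\widehat u=\widehat{u'}=\chi_{\dot K_{1,L}}$ and $N_0=L\to0$.

\subsection{Transversal cone measures}

Let $\varsigma$ be surface measure on $\{\abs\tau=\abs\xi\sim1\}$, and let $\Omega=\{\abs\xi\sim1,\ d(X)\sim1\}$. By \eqref{Resonance}, only transversal interactions contribute to the following estimate.

\begin{corollary}\label{Cor}
The estimate
$$
  \norm{(f_1\varsigma)*(f_2\varsigma)}_{L^{p_0'}(\Omega)}\lesssim\norm{f_1}_{L^{p_1}(\varsigma)}\norm{f_2}_{L^{p_2}(\varsigma)}
$$
holds if and only if, for $\{k,i\}=\{1,2\}$,
\begin{gather*}
  3a_0+a_1+a_2\le3,\qquad5a_0+3a_1+3a_2\le6,\\
  3a_0+3a_k+a_i\le4,\qquad a_0+2a_k\le2 .
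\end{gather*}
\end{corollary}

In particular $L^4\times L^2\to L^4$ holds. The exponents $L^{12/7}\times L^{12/7}\to L^2$, familiar from \cite{MVV,TVV}, lie on the second face.

\begin{proof}
Take $N_0=N_1=N_2=L_0=1$ and $L_1=L_2=\delta$. Foliating by translates of the cone in one direction, and letting $\delta\to0$ in the other, we see from Theorem \ref{Thm1} that the estimate is equivalent to $\CC(a)\lesssim\delta^{2-a_1-a_2}$ for small $\delta$. Each $C_v$ is a power of $\delta$, and $C_v\ge\delta^{2-v_1-v_2}$. Equality holds except in (E1), (E6) and (E7) with $j\ne0$. The range is thus the convex hull of the remaining points, and this is the stated polytope.
\end{proof}

\section{Proof of the endpoint estimates}\label{Upper}

We split $K_1$ and $K_2$ according to the sign of $\tau$, so that $\abs{\sigma_k}\lesssim L_k$. By \eqref{Resonance}, whenever $\abs{\xi_j}\sim N_j$ for all $j$,
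\begin{equation}\label{Angle}
  H\sim n_0\beta\gamma\iff\theta_{12}\sim\gamma,\qquad
  H\lesssim n_0\beta\gamma\iff\theta_{12}\lesssim\gamma .
\end{equation}
So if $L_2\ll L_0$, every interaction has $\theta_{12}\sim\gamma$. In all cases
\begin{equation}\label{Wedge}
  \abs{\xi_1\wedge\xi_2}\lesssim NM\beta .
\end{equation}
This is trivial if $\beta=1$. If $\beta<1$, it follows from $L_0=n_0\beta\gamma$ and $N_1N_2\gamma=NM\beta$.

For $X=X_j\in K_j$ we define the fibre
$$
  F(X)=\{X_k\in K_k\colon X_l=-X-X_k\in K_l\}.
$$

\subsection{The estimates (E1)--(E4)}

These are volume bounds of the kind used in \cite{Sel}. The estimate (E1) is trivial, and (E2) follows from (E3) because $\abs{K_1}\alpha_1\sim V$.

For (E3) we need $\abs{F(X)}\lesssim\alpha_j$. On $F(X)$ the frequency $\xi_k$ lies in a disc of radius $O(n_j)$ and, by \eqref{Wedge}, in a strip of width $O(n_j\beta)$. Hence $\abs{F(X)}\lesssim\min(L_k,L_l)n_j^2\beta$. This suffices unless $j=0$ and $L_2\ll L_0$. In that case $\Phi_1(\xi_1)+\Phi_2(-\xi_0-\xi_1)$ is confined to an interval of length $O(L_2)$. Its gradient $e_1-e_2$ has size $\gamma$, and its level sets are ellipses or branches of hyperbolas. By the coarea formula, for any disc $B$ of radius $\rho$,
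\begin{equation}\label{Coarea}
  \abs{F(X_0)\cap\{\xi_1\in B\}}\lesssim L_1L_2\rho/\gamma .
\end{equation}
With $\rho\sim n_0$ this is (E3), since now $L_0=n_0\beta\gamma$.

For (E4), suppose first that $L_2\ll L_0$. One of the three frequencies is $O(N)$, so by tiling and the Cauchy-Schwarz inequality we may confine $\xi_1$ to a disc of radius $O(N)$. We then interpolate \eqref{Coarea} with (E1). If $L_2\sim L_0$, choose $j\in\{0,2\}$ with $n_j=N$. Then $\alpha_j\le L_1N^2\beta\lesssim NL_1L_2/\gamma$, and we interpolate (E3) with (E1).

\subsection{The basic form of (E5)--(E7)}\label{Basic}

We first prove these estimates with $T_j,T_l$ replaced by the larger numbers $n_l,n_j$. This step uses only that $K_k\subset\dot K_{N_k,L_k}$, $\abs{\xi_j}\lesssim N_j$ and $\abs{\xi_l}\lesssim N_l$. In particular it applies to undivided cones, and to any $k$.

We have $v_j+v_l\ge1$ and $\abs{\xi_j+\xi_l}\lesssim N_k$. By tiling with squares of side $N_k$ and H\"older's inequality, we may therefore confine $\xi_j$ to a fixed disc of radius $O(n_l)$, and $\xi_l$ to one of radius $O(n_j)$. We may also assume that $f_k,f_l$ are simple, and that $f_k=\chi_{K_k}$ in (E5) and (E6). By duality we must estimate
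$$
  G(X)=\int_{F(X)}f_k(X_k)f_l(X_l)\,dX_k
$$
in $L^3(K_j)$, $L^6(K_j)$ and $L^4(K_j)$, respectively.

Write $X_k=(\sigma_k,0)\pm_k\rho(1,e)$ with $e=e_k$, so that $dX_k=\rho\,d\sigma_k\,d\rho\,de$. For fixed $\sigma_k$ and $e$, the values of $\rho$ with $X_k\in F=F(X)$ form a set of length $O(n_j)$. Thus Lemma \ref{LogHLS} applies to $g=f_kf_l$ with
\begin{equation}\label{Density}
  D\sim L_kN_kn_j .
\end{equation}
Let primes indicate evaluation at a second and a third point of $F$. We claim that
\begin{align}
  G^3&\lesssim D\int_{F^2}(f_lf_l')^{3/2}\abs{e-e'},\label{P5}\\
  G^6&\lesssim D^3\int_{F^3}(f_lf_l'f_l'')^2\abs{e-e'}\abs{e'-e''}\abs{e-e''},\label{P6}\\
  G^4&\lesssim D\int_{F^3}(f_lf_l')^2(f_k'')^4\abs{e-e'},\label{P7}
\end{align}
in the three respective cases. Indeed, by Jensen's inequality and Lemma \ref{LogHLS}, the integral in \eqref{P7} is at least
$$
  G^3\,\E\Bigl[\frac{f_l}{f_k}\,\frac{f_l'}{f_k'}\,\frac{(f_k'')^3}{f_l''}\,\abs{e-e'}\Bigr]
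  \ge G^3\exp\E\bigl[\log(f_kf_l)+\log\abs{e-e'}\bigr]\gtrsim\frac{G^4}D .
$$
In the same way, the integrals in \eqref{P5} and \eqref{P6} are $\gtrsim G^2(G/D)$ and $\gtrsim G^3(G/D)^3$.

We now integrate over $X\in K_j$. Parametrize each point of $F$ by the argument of the function evaluated there, that is, by $X_l,X_l'$ and by $X_l''$ or $X_k''$, and perform the $X$-integration first. For fixed $X_l$, the quantity $-\sigma_k$ is a function of $X$ of the type in Lemma \ref{Three}. It is $O(L_k)$, and its gradient is $(1,-e)$. Moreover, for $\omega\in\R^2$,
\begin{align}
  \abs{\det((1,-e),(1,-e'),(1,-e''))}&=\tfrac12\abs{e-e'}\abs{e'-e''}\abs{e-e''},\label{Det1}\\
  \abs{\det((1,-e),(1,-e'),(0,\omega))}&=\abs{(e-e')\wedge\omega}.\label{Det2}
\end{align}
Lemma \ref{Three}, \eqref{Det1} and \eqref{P6} give
\begin{equation}\label{I6}
  \norm G_6^6\lesssim D^3L_k^3\norm{f_l}_2^6 .
\end{equation}
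Lemma \ref{Three} and \eqref{Det2}, with $\omega=(1,0)$ and $\omega=(0,1)$, give
\begin{equation}\label{Pair}
  \int\abs{e-e'}\,dX\lesssim L_k^2T
\end{equation}
whenever the spatial part of $X$ is confined to a disc of radius $O(T)$. In \eqref{P5} this holds with $T=n_l$. In \eqref{P7} it holds with $T=n_j$, because $-X-X_k''\in K_l$. With these respective values of $T$,
\begin{equation}\label{I57}
  \norm G_3^3\lesssim DL_k^2T\norm{f_l}_{3/2}^3,\qquad
  \norm G_4^4\lesssim DL_k^2T\norm{f_l}_2^4\norm{f_k}_4^4 .
\end{equation}
This proves the basic form, and with it all the estimates that do not involve $T_i$. It remains to improve $n_0$ to $T_i=L_i/\gamma^2$ when $L_i\ll n_0\gamma^2$.

\subsection{The case $L_2\ll n_0\gamma^2$}

Now $L_2\ll L_0$, so $\theta_{12}\sim\gamma$. We make three changes in the argument above.

First, if $l=i$, then $\sigma_i$ is a monotone function of $\rho$, since $\partial_\rho\sigma_i=\mp_k(1-\cos\theta_{12})$. This derivative has size $\gamma^2$ on $F$. Hence $n_j$ can be replaced by $L_i/\gamma^2$ in \eqref{Density}.

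Second, if $j=i$ in \eqref{P5}, we apply Lemma \ref{Three} with $\sigma_i$ as the third function. Both $e$ and $e'$ are at distance $\sim\gamma$ from $e_i$, so \eqref{Det1} gives \eqref{Pair} with $T=L_i/\gamma^2$.

Third, if $l=i$ in \eqref{P7}, we use $\sigma_i''$ in the same way. For this we must know that \eqref{P7} remains true when the integral is restricted to the set where
\begin{equation}\label{Separated}
  \abs{e-e_i''}\gtrsim\gamma,\qquad\abs{e'-e_i''}\gtrsim\gamma .
\end{equation}
We claim that on $F(X_0)$ each of $e_1,e_2$ lies in $O(1)$ arcs of length $O(\gamma)$. We may assume $\gamma\ll1$. The function $\omega\mapsto\tau_0-\omega\cdot\xi_0$ on $\mathbb S^1$ is a trigonometric polynomial of degree one. Its value at $\omega=e_1$ is
$$
  -\sigma_1-\sigma_2-\Phi_2(\xi_2)(1-\cos\theta_{12})=O(N_2\gamma^2),
$$
while its derivative there has size $\abs{\xi_2}\sin\theta_{12}\sim N_2\gamma$. This proves the claim for $e_1$, and $e_2$ is treated likewise. So $F$ splits into $O(1)$ pieces, on each of which $e_1$ and $e_2$ vary by $\ll\gamma$. One of the pieces carries a fixed proportion of $G$, and \eqref{Separated} holds on it. We apply \eqref{P7} to that piece.

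With these changes, \eqref{I6} and \eqref{I57} become (E5)--(E7).

\subsection{The case $L_i\ll n_0\gamma^2\lesssim L_2$}

Here we may assume $i=1$, $k=2$ and $j=0$. By \eqref{Relations}, $\alpha_0\le T_1L_2n_0\gamma$ and $\alpha_1\le L_2T_0N_2\gamma$. Since $n_0,T_0\le N_2$, it follows that
$$
  \alpha_0\alpha_1\lesssim L_2^3N_2T_0T_1,\qquad
  \alpha_0^3\alpha_1\lesssim L_2^6N_2^3T_1^3,\qquad
  \alpha_0^2\lesssim L_2^3N_2T_1^2 .
$$
Interpolating (E3) with (E1) gives the constants $(\alpha_0\alpha_1)^{1/3}$, $(\alpha_0^3\alpha_1)^{1/6}$ and $\alpha_0^{1/2}$ at $a=(\frac23,\frac23,0)$, $(\frac56,\frac12,0)$ and $(\frac34,\frac12,\frac14)$, respectively. This proves (E5)--(E7) in the last remaining case.

\section{Proof of the lower bound}\label{Lower}

\subsection{Test sets}\label{Test}

Fix an index $q$ with $N_q=N$. Put $\xi_q^*=(N,N\beta)$, and let the other two base frequencies $\xi_j^*$ be $(M,0)$ and $(-M-N,-N\beta)$. In case (I) let $\pm_k$ be the sign of the first coordinate of $\xi_k^*$. In case (II) let both signs be $+$. Given $k\in\{1,2\}$, put $e_k^*=\nabla\Phi_k(\xi_k^*)$ and
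$$
  [s,w]=\bigl\{ue_k^*+y(e_k^*)^\perp\colon\abs u\le\varepsilon s,\ \abs y\le\varepsilon w\bigr\},
$$
where $\varepsilon>0$ is a small absolute constant. The axis of this rectangle makes an angle $O(\beta)$ with the first coordinate axis.

Suppose that $X_0+X_1+X_2=0$ and that
\begin{equation}\label{Good}
  \xi_j-\xi_j^*\in[4N_j,4N_j\beta]\quad(j=0,1,2),\qquad\abs{\sigma_1}\le L_1,\qquad\abs{\sigma_2}\le L_2 .
\end{equation}
Then $\abs{\xi_j}\sim N_j$ and $\abs{\xi_1\wedge\xi_2}\sim NM\beta$, and our choice of signs gives $\theta_{12}\sim\gamma$, all with absolute constants. Since $A$ is large, \eqref{Resonance}, \eqref{Relations} and \eqref{Angle} show that the triple is an interaction. All the test triples below satisfy \eqref{Good}.

The triples \eqref{Good} have measure $\gtrsim V\beta$, and rotations produce $\sim1/\beta$ disjoint copies of them. Taking $f_j=\chi_{K_j}$, we obtain
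\begin{equation}\label{Full}
  C(a)\gtrsim V\prod_j(L_jN_j^2)^{-a_j}=V^{1-\sum a_j}\prod_j\alpha_j^{a_j}.
\end{equation}
This proves the lower bound when $\sum a_j\le1$. From now on we assume $\sum a_j\ge1$.

Write
$$
  \xi_0=\xi_0^*+z,\qquad\xi_i=\xi_i^*+\zeta,\qquad\xi_k=\xi_k^*-z-\zeta,
$$
where $z\in[n_i,n_i\beta]$ and $\zeta\in[2n_0,n_0\beta]$. Set
$$
  \varphi(z)=\Phi_k(\xi_k^*-z),\qquad g(\zeta)=\varphi(\zeta)+\Phi_i(\xi_i^*+\zeta).
$$
The $\zeta$-gradient of $\Phi_1+\Phi_2$ is $e_i-e_k$. If $z,\zeta\in[s,w]$, where $s\le2n_0$, then its $y$-component is $O(\gamma)$ and its $u$-component is $O(\gamma^2+\gamma w/N_k)$. So for fixed $z\in[s,w]$,
\begin{equation}\label{Osc}
  \Phi_1(\xi_1)+\Phi_2(\xi_2)\ \text{ varies by }\ O(s\gamma^2+w\gamma)\ \text{ as }\zeta\text{ ranges over }[s,w].
\end{equation}
For $z=0$ this is a statement about $g$.

Let $\Delta\varphi(z,\zeta)=\varphi(z+\zeta)-\varphi(z)-\varphi(\zeta)+\varphi(0)$. The Hessian of $\abs\xi$ is the bilinear form $(z\wedge\xi)(\zeta\wedge\xi)/\abs\xi^3$. Hence, if one of $z,\zeta$ lies in $[s,w]$ and the other in $[2N_k,W]$, where $w\le W$, then
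\begin{equation}\label{Second}
  \abs{\Delta\varphi(z,\zeta)}\lesssim w\phi+s\phi^2,\qquad\phi=W/N_k .
\end{equation}

\begin{lemma}\label{Example}
Let $h\ge L_k$, let $S\subset[n_i,n_i\beta]$ be compact with $\abs S>0$, and let $P=[s,w]\subset[2n_0,n_0\beta]$. Assume $\abs{\Delta\varphi}\lesssim h$ on $S\times P$. Put
$$
  \mu=L_isw\min\Bigl(1,\frac h{L_i+s\gamma^2+w\gamma}\Bigr).
$$
Then there is a compact set $P'\subset P$, on which $g$ varies by $O(h+L_i)$, such that
$$
  C(a)\gtrsim\frac{L_k}h\,(h\abs S)^{1-a_0}\mu^{1-a_i}\bigl(L_k\abs{S+P'}\bigr)^{-a_k}.
$$
\end{lemma}

\begin{proof}
By \eqref{Osc} and the pigeonhole principle, there is a closed interval $I$ of length $h$ such that
$$
  E_i=\{X_i\colon\zeta\in P,\ \abs{\sigma_i}\le L_i,\ \sigma_i+g(\zeta)\in I\}
$$
has measure $\gtrsim\mu$. Let $P'$ be the set of $\zeta$ occurring in $E_i$. Consider the triples with $X_i\in E_i$, $z\in S$ and $\abs{\sigma_k}\le L_k$. They have measure $2L_k\abs S\abs{E_i}$, and $X_k$ ranges over a set $E_k$ of measure $2L_k\abs{S+P'}$. Moreover,
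$$
  -\tau_0=\sigma_k+\bigl(\sigma_i+g(\zeta)\bigr)+\varphi(z)-\varphi(0)+\Delta\varphi(z,\zeta),
$$
so $z$ determines $\tau_0$ up to $O(h)$. Thus $X_0$ ranges over a set $E_0$ of measure $O(h\abs S)$. Now test \eqref{Main} on $f_j=\chi_{E_j}$.
\end{proof}

\subsection{The dual problem}

Write $m^v=m_0^{v_0}m_1^{v_1}m_2^{v_2}$. By linear programming duality, applied to the logarithms, there are positive numbers $\lambda,m_0,m_1,m_2$ with
\begin{equation}\label{Dual}
  \lambda\le C_vm^v\quad\text{for all eighteen }v,\qquad\lambda=\CC(a)m^a .
\end{equation}
We must show that $C(a)\gtrsim\lambda/m^a$. One should think of $m_j$ as the measure of a test set and of $\lambda$ as the value of $\Lambda$. Define
$$
  h_1=\frac{L_1m_0m_2}\lambda,\qquad h_2=\frac{L_2m_0m_1}\lambda,\qquad\bar h=\max(L_2,N\beta\gamma).
$$
By (E1), $h_1\ge L_1$ and $h_2\ge L_2$.

\subsection{The case $h_1,h_2\ge\bar h$}\label{Bulk}

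Put $Q=N^2\beta$ and
$$
  x=\frac\lambda{L_1L_2Q^2},\qquad x_0=\frac{m_0}{\bar hQ},\qquad x_1=\frac{m_1}{L_1Q},\qquad x_2=\frac{m_2}{L_2Q}.
$$
By (E1) and the case assumption, $x$ is at most the product of any two of the $x_j$. By (E3), $x\le x_j$ for $j\ne q$ and $x\le\kappa x_q$, where
$$
  \kappa=(M/N)^2\,\bar h/L_0\ge1 .
$$
Here we used that $\bar h=L_0$ if $q\ne0$, and that $N/M\le\bar h/L_0\le1$ in general.

Let $a'=\sum_{j\ne q}a_j$. Since $1\le\sum a_j\le2$, the point $a$ is a convex combination of the six points (E1) and (E3) in which the $q$th unit vector has weight $\max(0,1-a')$. Therefore
$$
  x\le\max\bigl(1,\kappa^{1-a'}\bigr)\,x_0^{a_0}x_1^{a_1}x_2^{a_2}.
$$
So it suffices to construct, for $t=1$ and for $t=\kappa$, sets for which, in the same normalization,
\begin{equation}\label{BulkSets}
  x\gtrsim t,\qquad x_q\lesssim1,\qquad x_j\lesssim t\quad(j\ne q).
\end{equation}

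Take $k=1$. Let $\xi_q-\xi_q^*$ range over $[N,N\beta]$, let one of the other $\xi_j-\xi_j^*$ range over a set $U$ with $\abs U\sim\abs{U+[N,N\beta]}\sim tQ$, and let $\abs{\sigma_1}\le L_1$, $\abs{\sigma_2}\le L_2$. The three projections of this set of triples satisfy \eqref{BulkSets}, provided that for each $\xi_0$ the values of $\tau_0$ have measure $O(\bar h)$.

If $q\ne0$, this is automatic because $X_0\in K_0$, and we take $U=[N,N\beta]$ or $U=[M,M\beta]$. If $q=0$, let $\zeta\in U$. For $t=1$ take $U=[N,N\beta]$, and for $t=\kappa$ in case (I) take $U=[M,M\beta\bar h/L_0]$. In both situations \eqref{Osc} gives what is needed. For $t=\kappa$ in case (II), let $U$ be the part of $[M,M]$ where $\bigl|\abs{\xi_2}-\abs{\xi_2^*}\bigr|\le\bar h$. Then $\abs U\sim M\bar h=\kappa Q$, and $\abs{\xi_1}+\abs{\xi_2}$ varies by $O(\bar h+N)=O(\bar h)$.

\subsection{The case $\min(h_1,h_2)<\bar h$}

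Choose $k\in\{1,2\}$ so that $h:=h_k\le h_i$, and put
$$
  J=\max(L_i,n_0\gamma^2)=L_in_0/T_i\le L_0 .
$$
Then $h\le J$. Indeed, $\bar h\le J$ if $k=1$, while if $k=2$ the inequalities $L_2\le h<\bar h$ force $h<N\beta\gamma\le J$.

Set $W_0=m_0/(hT_0)$ and $W_i=m_i/(hT_i)$. Label $\{j,l\}=\{0,i\}$ so that $W_j\le W_l$, and put
$$
  W=W_l,\qquad\phi=W/N_k,\qquad R=m_k/(L_kW).
$$
Thus $\lambda=L_km_0m_i/h=L_kT_lWm_j$. It is enough to apply Lemma \ref{Example} in such a way that
\begin{equation}\label{Goal}
  h\abs S\gtrsim m_0,\qquad\mu\gtrsim m_i,\qquad\abs{S+P'}\lesssim RW .
\end{equation}
In the new variables, the constraints \eqref{Dual} give
\begin{alignat}{2}
  &T_l\le R,\quad T_jW_j\le RW&\qquad&\text{by (E1)},\label{C1}\\
  &W_0\le n_i\beta,\quad W_i\le n_0\beta J/L_0\le\min(n_0\beta,J/\gamma)&&\text{by (E3)},\label{C3}\\
  &T_lT_jW_j\le NRL_i/\gamma&&\text{by (E4)},\label{C4}\\
  &W_j\le h/\phi,\quad T_jW_j\le h^2/\phi^3,\quad T_jW_j\le Rh/\phi&&\text{by (E5)--(E7)}.\label{C5}
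\end{alignat}
In particular $\phi\le\beta$. Define
$$
  s=\min(R,h/\phi^2,n_l),\qquad w=\min(W,h/\phi,n_l\beta).
$$
We claim that
\begin{equation}\label{Key}
  m_j=hT_jW_j\le hw\min(s,T_j).
\end{equation}

By \eqref{C3} and \eqref{C5} we have $W_j\le w$, so we may assume $s<T_j$, and hence $s<n_l$. If $s=h/\phi^2$, then $h/\phi=s\phi\le\min(W,n_l\beta)$. So $w=h/\phi$, and \eqref{C5} applies. If $s=R$, then \eqref{C1} or \eqref{C5} applies unless $w=n_l\beta<W\le n_j\beta$. In that event $n_l=N$, so $T_l\le R<N$, which forces $l=i$ and $T_i=L_i/\gamma^2$. Then \eqref{C4} gives $T_jW_j\le RN\gamma\le sw$. This proves \eqref{Key}.

In each of the three subcases below, the hypothesis $\abs{\Delta\varphi}\lesssim h$ of Lemma \ref{Example} follows from \eqref{Second}.

\subsubsection{The subcase $j=i$}

Take $S=[n_i,W]$ and $P=[s,w]$. Then $h\abs S\sim m_0$, and $\abs{S+P}\lesssim RW$ since $n_i=T_0\le R$. Moreover,
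$$
  \mu\sim\min\bigl(hsw,\ hwL_i/\gamma^2,\ hsL_i/\gamma,\ L_isw\bigr).
$$
The first two entries are at least $m_i$ by \eqref{Key}. Note that $\phi\le\gamma$, by \eqref{C3} and \eqref{Relations}.

The third entry is at least $m_i$ by \eqref{C4} if $s=R$, and by \eqref{C3} if $s=n_0$. If $s=h/\phi^2$, then $w\le s\gamma$, so the third entry is at least the second.

The fourth entry is smaller than the others only if $h>\max(L_i,s\gamma^2,w\gamma)$. Then $h\le J=n_0\gamma^2$, so
$$
  s<h/\gamma^2\le\min(n_0,h/\phi^2),\qquad w<h/\gamma\le\min(n_0\beta,h/\phi).
$$
Hence $s=R$ and $w=W$, and $L_isw=L_im_k/L_k=m_ih_i/h\ge m_i$. This proves \eqref{Goal}.

\subsubsection{The subcase $j=0$, $R\ge n_0$}

Take $S=[s,w]$ and $P=[n_0,W]$. Then $h\abs S\gtrsim m_0$ by \eqref{Key}, and $\abs{S+P}\lesssim RW$. Since $h\le J$ and $W\gamma\le J$, we also have $\mu\gtrsim L_in_0Wh/J=m_i$.

\subsubsection{The subcase $j=0$, $R<n_0$}

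Here the curvature of both cones matters. Since $T_i\le R<n_0$, we have
$$
  T_i=L_i/\gamma^2,\qquad h_i=R\gamma^2,\qquad W\le n_0\gamma,\qquad\phi\le\gamma .
$$
Put
$$
  w'=\min(w,h_iN_i/W),\qquad s'=\min(R+w'/\gamma,\,h/\phi^2,\,n_i)\ge s .
$$
We first check that
\begin{equation}\label{Key2}
  m_0\le hsw'.
\end{equation}
By \eqref{Key} we may assume $w'<w$. Then $h_iN_i<hN_k$, so $N_i<N_k$ and $n_i=M>R$. Also $h/\phi^2\ge h_iN_i^2/W^2\ge R$. Thus $s=R$. We now use (E7) with the roles of $k$ and $i$ exchanged:
$$
  \lambda^4\le L_i^3N_i(L_k/\gamma^2)^2m_0^3m_im_k^2=L_1L_2N_i\gamma^{-4}h_i^2h\lambda^3 .
$$
Since $\lambda=L_1L_2Wm_0/\gamma^2$, this says that $m_0\le hR\,h_iN_i/W$, which is \eqref{Key2}.

By \eqref{Osc} and the pigeonhole principle, there is a compact set $S\subset[s',w']$ on which $g$ varies by at most $h_i$, with
$$
  \abs S\gtrsim\min(s'w',\,Rw',\,Rs'\gamma).
$$
The first two entries are at least $m_0/h$ by \eqref{Key2}, and so is the third if $s'\gamma\ge w'$. Otherwise $s'=n_i\ge N$, and \eqref{C4} gives $m_0/h\le RN\gamma\le Rs'\gamma$. Hence $h\abs S\gtrsim m_0$.

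Take $P=[R+W/\gamma,W]$. Since $h,L_i\le R\gamma^2$, we get $\mu\gtrsim L_iWh/\gamma^2=m_i$.

It remains to bound $\abs{S+P'}$. We have $S+P\subset2P\subset[4n_0,2n_0\gamma]$. On this rectangle the vectors $e_k,e_i$ in $\nabla g=e_i-e_k$ stay within $O(\varepsilon\gamma)$ of their base values, so $\abs{\partial_ug}\sim\gamma^2$. By the Hessian formula, for $z\in S$ and $\zeta\in P$,
$$
  \abs{\Delta g(z,\zeta)}\lesssim h+\frac{(w'+R\gamma)(W+R\gamma)}{N_i}\lesssim h+\frac{w'W}{N_i}+R\gamma^2\lesssim h_i .
$$
Since $g$ varies by $O(h_i)$ on both $S$ and $P'$, it varies by $O(h_i)$ on $S+P'$. Integrating first in $u$, we obtain $\abs{S+P'}\lesssim Wh_i/\gamma^2=RW$. This proves \eqref{Goal} and completes the proof of Theorem \ref{Thm1}.

\section{Proof of the estimates for undivided cones}

\subsection{Proof of Theorem \ref{Thm2}}

Every layer \eqref{Blocks} with $L_0$ replaced by $L\in[L_2,L^+]$ is contained in $\dot K_{N_0,L_0}$. This gives the lower bound.

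Conversely, after enlarging $A$, the interacting part of $\dot K_{N_0,L_0}$ is covered by the layers with $L=2^nL_2\le L^+$ and possibly one layer of type (II). The latter is needed only if $L^+=\max(N,L_2)$. Its constants $C_v$ are then no larger than those for $L=L^+$, because $\beta=1$ for both and the $C_v$ are nonincreasing in $\gamma$ and $L_0$. We split $f_0$ accordingly into pieces with disjoint supports. By Theorem \ref{Thm1} and H\"older's inequality,
\begin{equation}\label{Sum}
  C^*(a)\lesssim\norm{\CC(a;2^nL_2)}_{\ell^{p_0'}_n},
\end{equation}
and the logarithmic bound follows.

To remove the logarithm we may assume $L_2<N$. The minimum defining $\CC$ is attained at a vector $(t_v)$ whose support is affinely independent. For $a$ outside finitely many planes, this support must be the vertex set of a tetrahedron. So $[L_2,L^+]$ splits into $O(1)$ intervals, on each of which one tetrahedron is optimal and each $C_v$ is proportional to a power $L^{\eta_v}$. The exponents $\eta_v$ come from a fixed finite set. On such an interval $\CC(a;L)$ is proportional to $L^{\eta(a)}$, where $\eta(a)=\sum t_v\eta_v$ is one of finitely many affine functions of $a$. We discard the zero sets of those that do not vanish identically.

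If $\eta(a)\ne0$ on every interval, then \eqref{Sum} consists of $O(1)$ geometric series, and we are done. Otherwise $\eta_v=0$ at all four vertices of an optimal tetrahedron. Each vertex is then either (E1) or one of (E5)--(E7) in the basic form of section \ref{Basic}. These estimates hold for the undivided cone, so interpolation gives $C^*(a)\lesssim\CC^*(a)$ directly.

Finally, let $a_0=1/2$ and $a_1+a_2\le1/2$, and take $N=M=L_0=1$, $L_1=L_2=\delta$. The right side of \eqref{Full} bounds $\CC(a;L)$, so $\CC^*(a)\le\delta^{2-a_1-a_2}$. By section \ref{Test} and the Cauchy-Schwarz inequality, each layer contributes $\gtrsim V^2/L=\delta^4$ to $\norm{\chi_{K_1}*\chi_{K_2}}_2^2$. The dyadic layers have bounded overlap, so $C^*(a)\gtrsim\abs{\log\delta}^{1/2}\delta^{2-a_1-a_2}$.

\subsection{Proof of Theorem \ref{Thm3}}

Put $b=1/r'$. We parametrize the layers by $w=N\beta\in[w_-,w_+]$, where
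$$
  w_-=\min\bigl(N,(NL_2)^{1/2}\bigr)\le w_*\le w_+=\min\bigl(N,(NL_0)^{1/2}\bigr).
$$

Suppose first that $r\le2$. By (E1), (E3) and (E4), the square of the $L^2$ constant of a layer is $O(Z)$, where
$$
  Z=L_1L_2Q/\bar h=NL_1\min(w,n_0L_2/w).
$$
The sets \eqref{BulkSets} with $t=\kappa$ attain both this bound and all three bounds (E3). Hence $\CC(a;L)\sim\alpha_j^{1-2b}Z^b$.

On the intervals $[w_-,w_*]$ and $[w_*,w_+]$, this expression is proportional to $w^{1-b}$ and $w^{1-3b}$, respectively, if $j\ne0$. It is proportional to $w^{3b-1}$ and $w^{b-1}$ if $j=0$. For $b\ge1/3$ the maximum is thus attained at $w_*$. For $b\le1/3$ it is attained at $w_+$ if $j\ne0$, and at $w_-$ if $j=0$. Evaluating at $b=0,1/3,1/2$ shows that the maximum equals $B_r$. For $b\ne1/3$ the series in \eqref{Sum} are geometric, so the theorem follows for $r\le2$.

Now let $r\ge2$. Apply the basic form of (E7) with the output cone in the role of $K_k$, and with the exponent $3/4$ on an input of frequency $M$. Its constant is $(L_j^3N_jN^2)^{1/4}$. Since
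$$
  \tfrac45\bigl(\tfrac34,\tfrac14,\tfrac12\bigr)+\tfrac15(0,1,1)=\bigl(\tfrac35,\tfrac25,\tfrac35\bigr),
$$
we obtain \eqref{FL} at $r=5/2$ with $C\sim(N^2N_jL_j^3)^{1/5}$. Interpolating with $r=2$ and $r=\infty$ gives the upper bound $B_r$.

For the lower bound we work in the layer with $N\beta=w_*$, where $N\beta\gamma\le L_2$. For $0<w\le w_*$, apply Lemma \ref{Example} with $k=1$, $S=P=[N,w]$ and $h=\max(L_1,w^2/N_1)\le L_2$. Then $\mu\sim hNw$, and
$$
  C^*(a)\gtrsim L_1^{1-a_1}h^{1-a_0-a_2}(Nw)^{1/r}.
$$
If $j\ne1$, or if $w_*^2\le L_1N_1$, the choice $w=w_*$ gives $B_2^{2/r}\ge B_r$. Otherwise we use both $w=w_*$ and $w=(L_1N_1)^{1/2}$. Each gives $(N^2N_1L_1^3)^{1/5}$ at $r=5/2$. The first gives $B_2$ at $r=2$, and the second gives $1$ at $r=\infty$. The logarithms of these lower bounds are affine in $1/r$, so the proof is complete.

\section{Proof of the two lemmas}\label{Lemmas}

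\subsection{Proof of Lemma \ref{Three}}

Let $\psi=(\psi_1,\psi_2,\psi_3)$, and discard the lines $\xi=\xi'$ on which it is not smooth. By the area formula, it suffices to show that for each $y\in\R^3$ the equation $\psi(X)=y$ has at most eight solutions with $\det\nabla\psi\ne0$. Near such a solution, $(\tau-\tau'-y_m)^2-\abs{\xi-\xi'}^2$ equals $\psi_m-y_m$ times a nonvanishing smooth function. So the solutions are nondegenerate common zeros of three polynomials of degree at most two, and B\'ezout's theorem applies.

\subsection{Proof of Lemma \ref{LogHLS}}

Multiplying the measure and $g$ by constants, we may assume $G=D=1$. Let $u$ be the density of the image of $g^{3/4}dx$ under $e$. For $\psi\ge0$, H\"older's inequality gives
$$
  \int_{\mathbb S^1}u\psi=\int_Fg^{3/4}\,\psi\circ e\le\norm\psi_{L^4(\mathbb S^1)},
$$
so $\norm u_{4/3}\le1$. By the Hardy-Littlewood-Sobolev inequality on $\mathbb S^1$,
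$$
  \E\bigl[(g(x)g(x'))^{-1/4}\abs{e(x)-e(x')}^{-1/2}\bigr]
  =\iint\frac{u(\omega)u(\omega')}{\abs{\omega-\omega'}^{1/2}}\,d\omega\,d\omega'\lesssim1 .
$$
The lemma now follows from Jensen's inequality.

\end{document}
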